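\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cZ}{\mathcal{Z}}
\begin{document}

\title{On the maximal density of compatible binary sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A binary sequence $\eta$ is $p$-compatible if, with positive probability, it can be made equal to a Bernoulli($p$) sequence $\xi$ by deleting ones from $\eta$ and zeroes from $\xi$. Kesten, de Lima, Sidoravicius and Vares showed that for small $p$ the zero set of such an $\eta$ can have Hausdorff dimension close to one. Results of G\'acs and of Basu and Sly give positive density, also for small $p$. We prove that for every $p\in(0,1)$ the possible densities form exactly a closed interval $[0,D(p)]$. The function $D$ is continuous, is the limit of a finite extremal problem with an effective rate, and satisfies $\frac{1-p}{1+23p}\le D(p)\le\frac{1-p}{1+p}$. We construct a single sequence, with zero set of dimension one, which is $p$-compatible for all $p\in(0,1)$. We also characterize all $p$-compatible sequences up to changes on a set of density zero.
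\end{abstract}

\textbf{Keywords:} compatibility of sequences, dependent percolation, sharp threshold.

\section{Introduction}\label{I}

Let $\Xi=\{0,1\}^{\NN}$, where $\NN=\{1,2,\dots\}$. For $p\in(0,1)$ put $q=1-p$, and let $\PP_p$ be the law of a sequence $\xi\in\Xi$ of independent digits, each equal to $1$ with probability $p$. We use the terminology of Kesten, de Lima, Sidoravicius and Vares \cite{KLSV}.

\begin{definition}
A pair $(\eta,\xi)\in\Xi\times\Xi$ is compatible if there are $\eta^{(k)},\xi^{(k)}\in\Xi$, $k\ge1$, with a common limit in the product topology, such that $\eta^{(k)}$ arises from $\eta$ by deleting finitely many ones and $\xi^{(k)}$ arises from $\xi$ by deleting finitely many zeroes.
\end{definition}

\noindent Winkler \cite{Wi} asked whether two independent Bernoulli sequences can be compatible with positive probability; see also \cite{Gr}. The version studied in \cite{KLSV}, and here, lets us choose the first sequence.

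\begin{definition}
A sequence $\eta\in\Xi$ is $p$-compatible if
$\PP_p\{\xi\colon(\eta,\xi)\text{ is compatible}\}>0$.
\end{definition}

\noindent The problem is how large the set $\cZ_\eta=\{i\colon\eta_i=0\}$ can be. Any finite set is possible. A nonempty periodic set is not, since $\xi$ has arbitrarily long runs of ones. The main theorem of \cite{KLSV} provides, for each $\epsilon>0$, a sequence which is $p$-compatible for all $p<p_\epsilon$ and whose zero set is a discrete fractal, as defined in \cite{BT}, of dimension at least $1-\epsilon$. That set has density zero, and $p_\epsilon\to0$ as $\epsilon\to0$.

Positive density is known to be possible for small $p$. G\'acs \cite{Gac} answered Winkler's question affirmatively when the zeroes of $\eta$ and the ones of $\xi$ are rare enough (the arXiv version of his paper gives the density $10^{-246}$), and Fubini's theorem then yields $p$-compatible sequences. Basu and Sly \cite{BS} gave another proof, together with a deterministic example of positive density.

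We identify the optimal density for every $p$. For a finite word $w$, write $|w|$, $|w|_0$ and $|w|_1$ for its numbers of digits, zeroes and ones. Say that $w$ \emph{absorbs} a word $u$, written $w\succeq u$, if they can be made equal by deleting ones from $w$ and zeroes from $u$. Set
\begin{align*}
\pi_p(w)&=\PP_p(w\text{ absorbs some prefix of }\xi),\\
D_n(p)&=\max\big\{|w|_0/n\colon |w|=n,\ \pi_p(w)\ge1/2\big\}.
\end{align*}

\begin{theorem}\label{main}
For every $p\in(0,1)$ the limit $D(p)=\lim_nD_n(p)$ exists, and the following hold.
\begin{itemize}
\item[a)] For every $d\in[0,D(p)]$ and $\epsilon>0$ there is $\eta\in\Xi$ such that $\cZ_\eta$ has density $d$ and $\PP_p\{\xi\colon(\eta,\xi)\text{ is compatible}\}\ge1-\epsilon$.
\item[b)] If $\cZ_\eta$ has upper density larger than $D(p)$, then $\eta$ is not $p$-compatible.
\item[c)] $D$ is continuous, $\sup_p|D_n(p)-D(p)|=O\big((\log n)^{-1/24}\big)$, and
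\begin{equation}\label{bounds}
\frac{1-p}{1+23p}\le D(p)\le\frac{1-p}{1+p}.
\end{equation}
\end{itemize}
\end{theorem}

\noindent In particular the maximal density is attained. By \eqref{bounds}, an optimal sequence has between $2p/q$ and $24p/q$ ones per zero. If one sequence has to serve for all $p$, then b) and \eqref{bounds} force its zero set to have density zero. There is no further restriction on the growth of this set.

\begin{theorem}\label{universal}
Let $f(n)=o(n)$. There is a sequence $\eta$, $p$-compatible for every $p\in(0,1)$, such that $|\cZ_\eta\cap[1,n]|\ge f(n)$ for all large $n$ and $\cZ_\eta$ is a discrete fractal of Hausdorff dimension $1$.
\end{theorem}

\noindent The method also describes all $p$-compatible sequences up to sets of density zero. To \emph{fill} a zero means to replace it by a one.

\begin{theorem}\label{character}
For $p\in(0,1)$ and $\eta\in\Xi$ the following are equivalent.
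\begin{itemize}
\item[i)] $\eta$ becomes $p$-compatible after filling a set of zeroes of density zero.
\item[ii)] For all $\xi$ in a set of positive $\PP_p$-measure there is $\eta'$, which may depend on $\xi$, such that $(\eta',\xi)$ is compatible and $\{i\colon\eta_i'\ne\eta_i\}$ has density zero.
\item[iii)] $\pi_p(\eta_1\cdots\eta_n)^{1/n}\to1$ as $n\to\infty$.
\end{itemize}
\end{theorem}

\noindent We do not obtain a closed formula for $D(p)$. Nor do we decide whether Bernoulli sequences $\eta$ can approach this density.

The main step is to show that a long word $w$ for which $\pi_p(w)$ is not exponentially small can be changed in few places so that $\pi_p$ becomes close to one. In Section \ref{II} we represent absorption by Lipschitz paths in an oriented percolation process. At a suitable scale such a path is nearly straight and so has little entropy. This forces most blocks of $w$ to be crossed with high probability. In Section \ref{III} we group the blocks hierarchically and make the remaining failure probability negligible. The theorems are proved in Section \ref{IV}, except for \eqref{bounds}, which is proved in the Appendix.

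Several ingredients come from earlier work. That Lipschitz functions are nearly affine at most scales is the principle of quantitative differentiation \cite{Do,Jo}; the energy argument we use for it is close to the regularity lemma for words of \cite{APP}. Hierarchically placed runs of ones are the idea behind the construction in \cite{KLSV}. Treating two nearby defects as a defect of the next scale is standard in multi-scale analysis, as in \cite{Gac}. The upper bound in \eqref{bounds} refines Winkler's counting argument, which is described in \cite{Gac}.

\section{Percolation process}\label{II}

We drop the index $p$ from $\PP_p$ and $\pi_p$ when it is fixed. For a word or sequence $x$ write $x(s,t]=x_{s+1}\cdots x_t$. Let $S_t=|\xi(0,t]|_1$, let $\sigma_j$ be the position of the $j$-th one of $\xi$, with $\sigma_0=0$, and put
\[
\xi\langle a,b\rangle=\xi(\sigma_a,\sigma_b],\qquad 0\le a\le b.
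\]
Almost surely all $\sigma_j$ are finite, and the words $\xi\langle j-1,j\rangle$, $j\ge1$, are i.i.d.

The word $1^h$ absorbs exactly the words with at most $h$ ones, and the word $0$ absorbs exactly the nonempty strings of zeroes. Moreover,
\begin{equation}\label{concat}
ww'\succeq x\quad\Longleftrightarrow\quad x=uu'\ \text{ for some $u,u'$ with } w\succeq u,\ w'\succeq u'.
\end{equation}
It follows that $w\succeq u$ remains true if zeroes of $w$ are filled, or if ones of $u$ are replaced by zeroes.

Given $w$ of length $n$, declare the oriented edge from $(i-1,s)$ to $(i,t)$ \emph{open} if $s\le t$ and $w_i\succeq\xi(s,t]$. By \eqref{concat}, $w$ absorbs a prefix of $\xi$ if and only if there is an open path $(i,t_i)_{0\le i\le n}$ with $t_0=0$. The \emph{height} of this path is the function $\varphi(i)=S_{t_i}$. Its increments belong to $\{0,1\}$.

\begin{lemma}\label{basic}
\begin{itemize}
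\item[a)] As $n\to\infty$, $\pi(\eta(0,n])$ decreases to $\PP\{\xi\colon(\eta,\xi)\text{ is compatible}\}$.
\item[b)] $\pi(ww')\ge\pi(w)\pi(w')$.
\item[c)] $\pi_p(w)$ is positive, continuous in $p$, and nonincreasing in $p$.
\end{itemize}
\end{lemma}

\begin{proof}
a) The events $\{\eta(0,n]\text{ absorbs a prefix of }\xi\}$ decrease, by \eqref{concat}. Suppose that $(\eta,\xi)$ is compatible, and take $k$ such that $\eta^{(k)}$ and $\xi^{(k)}$ agree in their first $n$ digits. The digits of $\eta(0,n]$ that survive in $\eta^{(k)}$ form a prefix of $\xi^{(k)}$, so the $n$-th event occurs.

Conversely, suppose that all the events occur and that $\xi$ has infinitely many ones. Finitely many deletions then make $\eta$ and $\xi$ agree in their first $|\eta(0,n]|_0$ digits. If $\cZ_\eta$ is infinite, compactness of $\Xi$ gives compatibility. If $\eta=w111\cdots$, match $w$ with a prefix of $\xi$ and delete the later zeroes of $\xi$ one at a time.

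b) Apply the strong Markov property at the first $t$ with $w\succeq\xi(0,t]$.

c) Positivity follows from $w\succeq w$, and monotonicity from the usual coupling. With $n=|w|$, the event defining $\pi_p(w)$ depends only on the numbers $\min\{|\xi\langle j-1,j\rangle|_0,n\}$, $j\le n+1$. Hence $\pi_p(w)$ is a polynomial in $p$.
\end{proof}

For a word $v$ and sets $I,J\subset\ZZ$, a \emph{crossing} of $(v,I,J)$ is a pair $s\le t$ with $v\succeq\xi(s,t]$, $S_s\in I$ and $S_t\in J$. Let $\rho(v,I,J)$ be the probability that a crossing exists. If $S_s=j$, then $\xi(\sigma_j,s]$ consists of zeroes, so that
\begin{equation}\label{rhopi}
\rho(v,\{j\},\ZZ)=\pi(v),\qquad j\ge0.
\end{equation}
We need the following inequality of van den Berg--Kesten type \cite{BK}.

\begin{lemma}\label{product}
The probability that there are crossings $(s_b,t_b)$ of $(v_b,I_b,J_b)$, $1\le b\le k$, with $t_{b-1}\le s_b$ for $2\le b\le k$, is at most $\prod_b\rho(v_b,I_b,J_b)$.
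\end{lemma}

\begin{proof}
Put $\tau_0=0$, and let $\tau_b$ be the least $t$ such that $(v_b,I_b,J_b)$ has a crossing $(s,t)$ with $s\ge\tau_{b-1}$. These are stopping times, and on the event in question $\tau_b\le t_b<\infty$ for all $b$. Condition on the digits up to $\tau_{b-1}<\infty$, and let $j=S_{\tau_{b-1}}$. The digits after $\tau_{b-1}$ have the same law as the digits after $\sigma_j$ in an unconditioned sequence. So the conditional probability of $\tau_b<\infty$ equals the probability of a crossing with $s\ge\sigma_j$, which is at most $\rho(v_b,I_b,J_b)$.
\end{proof}

\begin{definition}
Let $0\le\gamma<1$. A word $w$ is $\gamma$-reliable if there is an integer $a\ge0$, called a load of $w$, such that $\PP(w\succeq\xi\langle0,a\rangle)\ge1-\gamma$.
\end{definition}

\noindent In that case $a\le|w|$ and $\pi(w)\ge1-\gamma$. The word $1^\ell$ is $0$-reliable with load $\ell$. The \emph{$\ell$-blocks} of $w$ are the words $w((b-1)\ell,b\ell]$, $1\le b\le|w|/\ell$. To fill a part of a word means to fill all the zeroes in that part.

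\medskip
\noindent{\bf Notation.} Until the end of Section \ref{IV}, $m$ is an integer larger than a suitable absolute constant, and
\[
\Lambda=\Lambda(m)=\exp(m^{24}).
\]

\begin{proposition}\label{straight}
Let $|w|=n\ge\Lambda$ and $\pi(w)\ge e^{-n/\Lambda}$. Then there are $\ell\le\exp(m^{23})$ and a word obtained from $w$ by filling at most $9n/m$ zeroes, whose $\ell$-blocks are all $m^{-7}$-reliable and contain all its zeroes.
\end{proposition}

\begin{proof}
Put $B=m^{10}$ and $R=m^{22}$, so that $B^R\le\exp(m^{23})\le n/m$. Let $n'$ be the largest multiple of $B^R$ not exceeding $n$. At \emph{scale} $k\in\{0,\dots,R-1\}$ we write
\[
h=B^k,\qquad \ell=mh.
\]
The \emph{core} $v$ of an $\ell$-block is what remains after removing its first $3h$ and last $3h$ digits. The block is \emph{bad} if $1^{3h}v1^{3h}$ is not $m^{-7}$-reliable.

Suppose that at some scale at most a fraction $2/m$ of the $\ell$-blocks of $w(0,n']$ are bad. Fill these blocks, the digits outside the cores, and the last $n-n'$ digits. This affects at most $(2+6+1)n/m$ digits and gives the required word. We therefore assume that at every scale more than a fraction $2/m$ of the blocks are bad, and show that $\pi(w)<e^{-n/\Lambda}$.

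\smallskip
\noindent{\it Step 1: the cost of a bad block.} If $v$ is the core of a bad block and each of $I,J$ consists of $3h$ consecutive integers, then
\begin{equation}\label{cost}
\rho(v,I,J)\le1-m^{-7}.
\end{equation}
Indeed, put $x=\max\{\min I,0\}$ and $y=1+\max J$. If $(s,t)$ is a crossing, then $\sigma_x\le s\le t<\sigma_y$, and each of $\xi(\sigma_x,s]$ and $\xi(t,\sigma_y]$ has at most $3h$ ones. Hence $1^{3h}v1^{3h}\succeq\xi\langle x,y\rangle$. The last word has the law of $\xi\langle0,y-x\rangle$, and \eqref{cost} follows.

\smallskip
\noindent{\it Step 2: the choice of a scale.} Consider an open path $(i,t_i)_{0\le i\le n}$ from the origin, with height $\varphi$. For $1\le i\le n'$ let $f_0(i)=\varphi(i)-\varphi(i-1)$. Obtain $f_k$ by averaging $f_0$ over each interval $(jB^k,(j+1)B^k]$. The differences $f_k-f_{k+1}$, $k<R$, are orthogonal to each other and to $f_R$, so
\[
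\sum_{k<R}\sum_{i\le n'}(f_k(i)-f_{k+1}(i))^2\le\sum_{i\le n'}f_0(i)^2\le n'.
\]
By the Cauchy--Schwarz inequality there is a scale $k<R$ with
\[
\sum_{i\le n'}|f_k(i)-f_{k+1}(i)|\le\frac{n'}{\sqrt R}=\frac{n'}{mB}.
\]
At this scale, divide $(0,n']$ into \emph{cells} of length $Bh=m^9\ell$. A cell $Q$ is \emph{straight} if $\sum_{i\in Q}|f_k(i)-f_{k+1}(i)|\le h$. At most a fraction $1/m$ of the cells are not straight.

Let $Q=(c,c+Bh]$ be straight and let $i\in Q$ be a multiple of $h$. Then $\varphi(i)=\varphi(c)+\sum_{c<j\le i}f_k(j)$. The same expression with $f_{k+1}$ in place of $f_k$ is the linear interpolation of $\varphi$ between the endpoints of $Q$, and it differs from $\varphi(i)$ by at most $h$. Let $\Phi$ be the linear interpolation of the values of $h\lfloor\varphi/h\rfloor$ at the endpoints of the cells. We obtain
\begin{equation}\label{window}
\Phi(i)-h\le\varphi(i)<\Phi(i)+2h.
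\end{equation}

\smallskip
\noindent{\it Step 3: counting.} The \emph{skeleton} of the path consists of $k$, the set of straight cells, and $\Phi$. Across a cell, $\lfloor\varphi/h\rfloor$ increases by one of $0,1,\dots,B$. So the number of possible skeletons of scale $k$ is at most
\[
(2B+2)^{n'/(m^9\ell)}\le\exp\big(n'/(2m^8\ell)\big).
\]
Fix one of them. Its straight cells contain at least $n'/(m\ell)$ bad blocks. The endpoints of their cores are multiples of $h$, and \eqref{window} confines the height at each such endpoint to $3h$ consecutive integers determined by the skeleton. An open path with this skeleton provides crossings of these cores in increasing order. By Lemma \ref{product} and \eqref{cost}, such a path exists with probability at most $\exp(-n'/(m^8\ell))$. Summing over skeletons and scales, and using $\ell\le B^R$ and $n'\ge n/2$, we get
\[
\pi(w)\le R\exp\Big(-\frac{n}{4m^8B^R}\Big)<e^{-n/\Lambda}.
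\]
The last inequality holds because $n\ge\Lambda$ and $\Lambda/(4m^8B^R)>1+\log R$.
\end{proof}

\section{Grouping}\label{III}

We now group reliable blocks into longer blocks which are much more reliable. A group receives regularly spaced runs of ones. Its position along $\xi$ can then be adjusted so that an isolated defect meets one of these runs.

\begin{lemma}\label{square}
Let $r\ge3$ be an integer with $r^6\gamma^2<1$. A concatenation of $r^2$ words of length $\ell$, each $\gamma$-reliable, can be made $r^6\gamma^2$-reliable by filling at most $3r$ of these words.
\end{lemma}

\begin{proof}
Fill the first $r-1$ and the last $r-1$ words. Number the others $1,\dots,M$, and fill those whose index is congruent to $1$ modulo $r$; call these indices \emph{free}. The result has the form
\[
w'=1^{(r-1)\ell}\,C_1\cdots C_M\,1^{(r-1)\ell}.
\]
Choose a load $a_b\le\ell$ for each $C_b$, with $a_b=\ell$ when $b$ is free, and put $A_b=a_1+\dots+a_b$. For $0\le s<r$ let
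\[
I_{b,s}=(A_{b-1}+s\ell,\,A_b+s\ell]\cap\ZZ,
\]
and say that $(b,s)$ \emph{fails} if $C_b$ does not absorb $\xi\langle A_{b-1}+s\ell,A_b+s\ell\rangle$. Suppose that for some $s$ no pair $(b,s)$ fails. Then
\begin{equation}\label{goal}
w'\succeq\xi\langle0,A_M+(r-1)\ell\rangle,
\end{equation}
since the initial and final runs have to absorb only $s\ell$ and $(r-1-s)\ell$ ones.

There are at most $r^3$ pairs. Each fails with probability at most $\gamma$, and pairs with disjoint intervals fail independently. A pair never fails if $b$ is free. It also never fails if its interval is empty, since failure is then a deterministic event of probability less than one. Thus, with probability at least $1-r^6\gamma^2$, the intervals of the failing pairs meet pairwise, and so all contain a common integer $j$.

On this event it suffices to find $s$ such that $j\notin I_{b,s}$ for every non-free $b$. If $s=0$ does not work, then $j\in I_{b,0}$ for some non-free $b$. Let $b'$ be the last free index before $b$. We have $0<j-A_{b'}\le(r-1)\ell$, so $s=\lceil(j-A_{b'})/\ell\rceil$ satisfies $s<r$ and $j\in I_{b',s}$. The intervals with a given $s$ are disjoint, so this $s$ works and \eqref{goal} holds.
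\end{proof}

\begin{proposition}\label{iterate}
Let $\ell\le\exp(m^{23})$ and $|w|=n\ge\Lambda$. If all $\ell$-blocks of $w$ are $m^{-7}$-reliable, then filling at most $7n/m$ zeroes gives a word $w'$ with $\pi(w')\ge1-n^{-2}$.
\end{proposition}

\begin{proof}
For $k\ge0$ put
\[
r_k=2^km,\qquad \ell_0=\ell,\qquad \ell_{k+1}=r_k^2\ell_k,\qquad \gamma_k=(2r_k)^{-6}\,2^{-2^k}.
\]
Then $\gamma_0\ge m^{-7}$ and $r_k^6\gamma_k^2=\gamma_{k+1}$. Choose $K$ with $\ell_K\le n/m<\ell_{K+1}$. Inside each $\ell_K$-block apply Lemma \ref{square} successively with $r_0,\dots,r_{K-1}$. This fills a fraction at most $\sum_k3/r_k\le6/m$ of the block and makes it $\gamma_K$-reliable. Fill also the at most $n/m$ digits after the last $\ell_K$-block. There are at most $mr_K^2$ such blocks, so Lemma \ref{basic} b) gives
\[
\pi(w')\ge1-mr_K^2\gamma_K\ge1-2^{-2^K}.
\]
Finally,
\[
m^{24}\le\log n\le\log(m\ell_{K+1})\le m^{23}+(2K+3)\log m+K(K+1).
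\]
For large $m$ this forces $K\ge(\log n)^{1/3}$, and hence $2^{-2^K}\le n^{-2}$.
\end{proof}

Together, the two propositions give the finite statement behind our theorems. None of its constants depends on $p$.

\begin{corollary}\label{finite}
Let $|w|=n\ge\Lambda$ and $\pi(w)\ge e^{-n/\Lambda}$.
\begin{itemize}
\item[a)] Filling at most $16n/m$ zeroes of $w$ gives a word $w'$ with $\pi(w')\ge1-n^{-2}$.
\item[b)] $D_N(p)\ge|w|_0/n-17/m$ for every $N\ge\Lambda$.
\end{itemize}
\end{corollary}

\begin{proof}
For a), apply Proposition \ref{straight} and then Proposition \ref{iterate}. For b), note that one of the reliable $\ell$-blocks $v$ given by Proposition \ref{straight} has $|v|_0/\ell\ge|w|_0/n-9/m$. The first $N$ digits of $vvv\cdots$ contain at least $N|v|_0/\ell-\ell$ zeroes, and $\ell\le N/m$. Apply Proposition \ref{iterate} to this word.
\end{proof}

\section{Proof of Theorems \ref{main}, \ref{universal} and \ref{character}}\label{IV}

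\begin{proof}[Proof of Theorem \ref{main}]
If $n\ge\Lambda$, then $1/2\ge e^{-n/\Lambda}$, so Corollary \ref{finite} applies to a word attaining $D_n(p)$. Part b) of the corollary gives $|D_n(p)-D_N(p)|\le17/m$ for all $n,N\ge\Lambda$. Hence $D(p)$ exists and
\begin{equation}\label{rate}
|D_n(p)-D(p)|\le17/m\qquad\text{for all }n\ge\Lambda(m),\ p\in(0,1).
\end{equation}
The choice $m=\lfloor(\log n)^{1/24}\rfloor$ gives the rate in c). With the same choice, part a) of the corollary gives, for all large $n$, words $W_n$ with
\begin{equation}\label{Wn}
|W_n|=n,\qquad \pi(W_n)\ge1-n^{-2},\qquad |W_n|_0/n\to D(p).
\end{equation}

a) After filling more zeroes we may assume that $|W_n|_0/n\to d$. Let $\eta=W_kW_{k+1}W_{k+2}\cdots$ with $k$ large. As $n\to\infty$, the length of $W_n$ is negligible compared with the total length before it, so $\cZ_\eta$ has density $d$. By Lemma \ref{basic}, the probability of compatibility is at least $\prod_{n\ge k}(1-n^{-2})=1-1/k$.

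b) Let $N\to\infty$ in Corollary \ref{finite} b). For every word $w$ of length $n\ge\Lambda$ we get
\[
|w|_0>\big(D(p)+17/m\big)n\quad\Longrightarrow\quad\pi(w)<e^{-n/\Lambda}.
\]
If the upper density of $\cZ_\eta$ exceeds $D(p)$, then for some fixed $m$ this applies to infinitely many prefixes of $\eta$. Now use Lemma \ref{basic} a).

c) Fix $p$ and a large $n$, and take $W_n$ as in \eqref{Wn}. By Lemma \ref{basic} c), for $p'$ close enough to $p$ we have $\pi_{p'}(W_n)>1/2$, and every word of length $n$ with $\pi_p<1/2$ also has $\pi_{p'}<1/2$. Thus $|W_n|_0/n\le D_n(p')\le D_n(p)$. Together with \eqref{rate} and \eqref{Wn}, this proves continuity. The bounds \eqref{bounds} are Propositions \ref{upper} and \ref{lower} in the Appendix.
\end{proof}

We next recall the discrete Hausdorff dimension of \cite{BT}. For $A\subset\NN$, let $\nu_\alpha(A,k)$ be the minimum of $\sum_i(|U_i|/2^k)^\alpha$ over covers of $A\cap[2^k,2^{k+1})$ by integer intervals $U_i$, where $|U_i|$ is the number of points. Then
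\[
\dim_{\rm H}A=\inf\Big\{\alpha>0\colon\sum_k\nu_\alpha(A,k)<\infty\Big\}.
\]
A set is a \emph{fractal} if its Hausdorff and packing dimensions agree. The packing dimension always lies in $[\dim_{\rm H}A,1]$, see \cite{BT}, so every set of Hausdorff dimension $1$ is a fractal. For $\alpha\le1$, subadditivity of $x^\alpha$ gives
\begin{equation}\label{dim}
\nu_\alpha(A,k)\ge\big(2^{-k}|A\cap[2^k,2^{k+1})|\big)^\alpha.
\end{equation}
In particular, for $d>0$ the sets in Theorem \ref{main} a) are fractals of dimension $1$.

\begin{proof}[Proof of Theorem \ref{universal}]
Let $p_j=1-1/j$, $j\ge2$. By \eqref{bounds}, $D(p_j)>0$. By \eqref{Wn}, for each $j$ and all sufficiently large $k$ there is a word $Y_{j,k}$ of length $2^k$ with
\[
\pi_{p_j}(Y_{j,k})\ge1-4^{-k},\qquad |Y_{j,k}|_0\ge\max\Big\{2^k/k,\ \max_{n\le2^{k+2}}f(n)\Big\}.
\]
Choose $j(k)\to\infty$ so slowly that $Y_{j(k),k}$ is defined for all $k\ge k_0$. For each such $k$ place this word in the positions $[2^k,2^{k+1})$ of $\eta$, and let the earlier digits be ones. Then $|\cZ_\eta\cap[1,n]|\ge f(n)$ for large $n$, and $\dim_{\rm H}\cZ_\eta=1$ by \eqref{dim}.

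For any $p\in(0,1)$, Lemma \ref{basic} c) shows that the numbers $\pi_p(Y_{j(k),k})$ are positive, and are at least $1-4^{-k}$ once $p_{j(k)}\ge p$. Their product is therefore positive, and $\eta$ is $p$-compatible by Lemma \ref{basic} a) and b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{character}]
Clearly i) implies ii).

Assume ii), and fix $0<\epsilon<1/2$. Put $w=\eta(0,n]$, and let $F_n$ be the event that some word obtained from $w$ by filling at most $\epsilon n$ zeroes absorbs a prefix of $\xi$. If $\xi$ and $\eta'$ are as in ii), every prefix of the coordinatewise maximum of $\eta$ and $\eta'$ absorbs a prefix of $\xi$. So $\xi\in F_n$ for all large $n$, and $\liminf_n\PP(F_n)>0$.

Let $w'=v_01v_11\cdots1v_k$ be obtained from $w=v_00v_10\cdots0v_k$ by filling $k$ zeroes. If $w'$ absorbs a prefix of $\xi$, then the words $v_b$ are crossed in order, starting from some heights $0=j_0\le j_1\le\dots\le j_k\le n$. By Lemma \ref{product}, \eqref{rhopi}, Lemma \ref{basic} b) and $\pi(0)=q$,
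\[
\pi(w')\le\binom{n+k}{k}\prod_{b=0}^k\pi(v_b)\le\binom{2n}{k}q^{-k}\pi(w).
\]
Hence $\PP(F_n)\le\pi(w)\sum_{k\le\epsilon n}\binom nk\binom{2n}{k}q^{-k}$. The exponential growth rate of this sum tends to zero with $\epsilon$, which proves iii).

Assume iii), and put $X_k=\eta(2^k,2^{k+1}]$. Summing over the height of an open path at $2^k$ and using \eqref{rhopi}, we get $\pi(\eta(0,2^{k+1}])\le(2^k+1)\pi(X_k)$. Thus $2^{-k}\log\pi(X_k)\to0$. For each fixed $m$, Corollary \ref{finite} a) therefore applies to $X_k$ for all large $k$. Letting $m$ grow slowly with $k$, we obtain words $X_k'$, $k\ge k_0\ge1$, by filling $o(2^k)$ zeroes of $X_k$, such that $\pi(X'_k)\ge1-4^{-k}$. The sequence $1^{2^{k_0}}X'_{k_0}X'_{k_0+1}\cdots$ is $p$-compatible by Lemma \ref{basic}, which proves i).
\end{proof}

\section{Appendix. Proof of the bounds \eqref{bounds}}

Put $G(p)=1/D(p)-1$, the least possible number of ones per zero. The bounds \eqref{bounds} say that $2p/q\le G(p)\le24p/q$. From Theorem \ref{main} we use only the existence of $D(p)$ and parts a) and b).

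\begin{proposition}\label{upper}
$G(p)\ge2p/q$.
\end{proposition}

\begin{proof}
Let $\beta=2p/q$. The function $p\theta+q\theta^{-\beta}$ equals $1$ at $\theta=1$, has derivative $-p$ there, and tends to infinity. So it equals $1$ at some $\theta>1$. Put
\[
x=p\theta^2,\qquad y=q\theta^{-\beta}=1-p\theta,\qquad F(g)=y\,\frac{\theta^{g+1}-1}{\theta-1}\quad(g\ge0).
\]
Then $x/(1-y)=\theta$. The function $F$ is increasing and log-concave, and $F(\beta)=(q\theta-y)/(\theta-1)=1$.

Suppose that $G(p)<g<\beta$. By Theorem \ref{main} a) there is a $p$-compatible sequence whose prefixes $w=1^{g_1}0\cdots1^{g_n}0$ satisfy $\sum_ig_i\le gn$ for all large $n$. Every word $u$ absorbed by $w$ is obtained from some $1^{k_1}0\cdots1^{k_n}0$, with $0\le k_i\le g_i$, by inserting strings of zeroes at the beginning and after the ones. With Jensen's inequality this gives
\[
\sum_{u\colon w\succeq u}x^{|u|_1}y^{|u|_0}\le\frac1{1-y}\prod_{i=1}^n\Big(y\sum_{k=0}^{g_i}\theta^k\Big)\le\frac{F(g)^n}{1-y}.
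\]
The probability that $\xi$ begins with $u$ is
\[
p^{|u|_1}q^{|u|_0}=x^{|u|_1}y^{|u|_0}\,\theta^{2(p|u|-|u|_1)/q}.
\]
Separate the words $u$ according to whether $p|u|-|u|_1\le\epsilon n$. Since $|u|_1\le gn$, we get
\[
\pi(w)\le\frac{\big(\theta^{2\epsilon/q}F(g)\big)^n}{1-y}+\PP\big(\exists t\colon S_t\le gn,\ pt-S_t>\epsilon n\big).
\]
For small $\epsilon>0$ the first term tends to zero, as $F(g)<1$. The second tends to zero by the strong law of large numbers. This contradicts Lemma \ref{basic} a).
\end{proof}

For the other bound we use a more economical form of Lemma \ref{square}, available when all the blocks are equal. Say that $w$ has an \emph{$(a,\gamma)$-scheme} if there is a stopping time $\tau$ with $S_\tau\le a$ and $\PP(w\succeq\xi(0,\tau])\ge1-\gamma$.

\begin{lemma}\label{triangle}
Let $w$ have an $(a,\gamma)$-scheme, let $T\in\NN$, and put $N=T(T+1)/2$. Then
\[
w'=1^aw\,1^aw^2\cdots1^aw^T
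\]
has an $\big((N+T)a,\ (T+1)^4\gamma^2/8\big)$-scheme, whose stopping time consists of at most $N+T$ successive applications of $\tau$.
\end{lemma}

\begin{proof}
Successive applications of $\tau$ cut $\xi$ into i.i.d.\ pieces. Call a piece bad if $w$ does not absorb it. A string $1^a$ absorbs any piece, and also the empty word. If none of the first $N$ pieces is bad, stop after them; they are absorbed by the $N$ copies of $w$.

Otherwise write the index of the first bad piece as $j=s(s-1)/2+i$ with $1\le i\le s\le T$, and stop after $N+i$ pieces. Going from left to right in $w'$, assign one piece to each copy of $w$, to each of the first $i-1$ displayed strings $1^a$, and to the $s$-th such string. The $s$-th string receives piece $j$. So $w'$ absorbs the $N+i$ pieces unless one of the $N+i-j=s+(s+1)+\dots+T$ pieces after the $j$-th is bad. The probability of failure is therefore at most
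\[
\gamma^2\sum_{1\le s\le s'\le T}ss'=\frac{\gamma^2}2\sum_{s=1}^T(s^3+s^2)\le\frac{(T+1)^4\gamma^2}8.\qedhere
\]
\end{proof}

\begin{proposition}\label{lower}
For every $k\in\NN$, with $\lambda=-\log(1-q^k)$,
\begin{equation}\label{explicit}
G(p)\le\frac1k\Big(\frac{10.9}\lambda+0.21\Big).
\end{equation}
In particular $G(p)\le24p/q$.
\end{proposition}

\begin{proof}
We first show that if a word $w$ with $|w|_0>0$ has an $(a,2^{-9})$-scheme, then
\begin{equation}\label{seed}
G(p)\le\frac{|w|_1+1.385\,a}{|w|_0}.
\end{equation}
Apply Lemma \ref{triangle} repeatedly, with $T+1=2^{i+1}$ at step $i=1,2,\dots$. Step $i$ turns the failure bound $2^{-4i-5}$ into $2^{-4(i+1)-5}$. It leaves $(|w|_1-a)/|w|_0$ unchanged and multiplies $a/|w|_0$ by $1+T/N=1+2^{-i}$. Since $\prod_{i\ge1}(1+2^{-i})<2.385$, we obtain arbitrarily long words with $\pi\ge1/2$ whose ratio of ones to zeroes is at most the right side of \eqref{seed}. This proves \eqref{seed}.

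Now let $g=\lceil7/\lambda\rceil$, and let $\tau$ be the first time at which $\xi$ has shown either $k$ consecutive zeroes or $g$ ones in total. In the first case $1^{g-1}0^k\succeq\xi(0,\tau]$. For $j\le g$ we have $\PP(S_\tau\ge j)=(1-q^k)^j=e^{-\lambda j}$. So $1^{g-1}0^k$ has a $(g,e^{-7})$-scheme, and $\lambda S_\tau$ is stochastically dominated by an exponential variable of mean one.

Lemma \ref{triangle} with $T=10$ gives a word $w$ with
\[
|w|_0=55k,\qquad |w|_1=65(g-1)+10\le455/\lambda+10,
\]
and a stopping time $\tau'$ with failure probability at most $11^4e^{-14}/8<0.00153$. Since $\tau'$ uses at most $65$ pieces, Chernoff's bound for a sum of $65$ exponential variables gives
\[
\PP(\lambda S_{\tau'}>104)\le(104/65)^{65}e^{-39}<0.00022.
\]
The sum of these two bounds is less than $2^{-9}$. With $a=\lfloor104/\lambda\rfloor+1$, the stopping time $\min\{\tau',\sigma_a\}$ is thus an $(a,2^{-9})$-scheme for $w$. Substituting in \eqref{seed} gives $G(p)\le(599.04/\lambda+11.385)/(55k)$, and \eqref{explicit} follows.

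For the last assertion put $\mu=-\log q\le p/q$. If $\mu>1$, take $k=1$. Then $p>1/2$ and $\lambda=-\log p\ge q$, so $G(p)\le11.11/q<24p/q$. If $\mu\le1$, take $k=\lfloor1/\mu\rfloor$, so that $x=k\mu\in[1/2,1]$. Then \eqref{explicit} reads
\[
G(p)\le\mu\Big(\frac{10.9}{\psi(x)}+\frac{0.21}x\Big),\qquad\psi(x)=-x\log(1-e^{-x}).
\]
On $[1/2,1]$ we have $\psi''(x)=\big(xe^x-2(e^x-1)\big)/(e^x-1)^2<0$, so the expression in parentheses is convex. It is less than $24$ at both endpoints, because $\psi(1/2)>0.4663$ and $\psi(1)>0.4586$.
\end{proof}

Finally, the ratio of $G(p)$ to $p/q$ converges at both ends of the range.

\begin{proposition}
There are constants $\kappa_0\in[2,24]$ and $\kappa_1\in[2,10.9]$ such that $1-D(p)\sim\kappa_0\,p$ as $p\to0$ and $D(p)\sim(1-p)/\kappa_1$ as $p\to1$.
\end{proposition}

\begin{proof}
Fix $k\in\NN$. In both $\eta$ and $\xi$, shorten each maximal run of ones from its length $j$ to $\lfloor j/k\rfloor$. This turns $\PP_p$ into $\PP_{p^k}$. It preserves absorption between prefixes ending in a zero, since $\sum_ij_i\le j$ implies $\sum_i\lfloor j_i/k\rfloor\le\lfloor j/k\rfloor$. By Theorem \ref{main} a) and b), $G(p^k)\le G(p)/k$.

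Shortening the runs of zeroes of $\xi$ in the same way turns $\PP_p$ into $\PP_{1-q^k}$. If $\eta$ is compatible with the shortened sequence, then $\eta$ with each zero repeated $k$ times is compatible with $\xi$. Hence $G(1-q)\le G(1-q^k)/k$.

By Lemma \ref{basic} c), $G$ is nondecreasing. So each of the functions $H(s)=G(e^{-s})$ and $H(s)=1/G(1-e^{-s})$ is nonincreasing and satisfies $H(ks)\le H(s)/k$. For $0<s<s_0$ and $k=\lfloor s_0/s\rfloor$ we get $sH(s)\ge ksH(ks)\ge(s_0-s)H(s_0)$. Thus $sH(s)$ tends to its supremum as $s\to0$. This proves that both limits exist. Their ranges follow from Propositions \ref{upper} and \ref{lower}, with $k=1$ in \eqref{explicit} for $\kappa_1$.
\end{proof}

\end{document}
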